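\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\B}{\mathcal B}
\newcommand{\x}{\mathbf x}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{Exact Deciphering of Chaotic Parameter Modulation\\ without a Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A band-limited message that modulates a parameter of an unknown chaotic
oscillator can be recovered exactly from one transmitted variable. Our decoder
fits a polynomial differential equation with band-limited coefficients to the
signal, and outputs one of the coefficients. For almost every quadratic
oscillator, we prove that the output is the message up to gain and offset,
whatever its amplitude and bandwidth. We prove corresponding results for the
Lorenz and R\"ossler oscillators. For slow messages on a persistently exciting
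carrier, the error is nearly linear in the noise level, apart from an
exponentially decaying end effect.
\end{abstract}

Indexing terms: chaotic time-series, secure communication, blind demodulation
(PACS: 05.45).

\vspace{.2in}

A chaotic oscillator can carry a message in one of its parameters. A receiver
that has the equations of the oscillator can follow this parameter
\cite{corron,anish}, and so can an intruder who knows their form but not the key
\cite{zhou}. The harder question is what an intruder can do without the
equations.

Early attacks used return maps \cite{perez} and phase-space forecasting
\cite{short}. Mathiazhagan \cite{mathi} fitted polynomials to short segments of
the signal and lowpass filtered the fit error. Later attacks follow the power or
the short-time period \cite{alvarez}. The same problem is studied as the
inference of a driving force, for example by slow feature analysis
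\cite{wiskott} and its recent feature-based version \cite{owens}. These methods
are supported by simulations. Those that average a statistic over a window need a
slow message, and they return a distorted, fluctuating copy even on a noiseless
channel. We know of no model-free demodulator that has been proved to recover an
analog message exactly. The recent uniqueness theorems for learning dynamics from
one trajectory \cite{shum,boulle} do not treat an unknown time-dependent input.

Here we give such a demodulator. We also use a polynomial fit, but we make its
error vanish and read the message from its coefficients. Fitting a differential
equation to one variable is a known technique \cite{gouesbet,anish}, as are
input-output equations \cite{ljung} and time-dependent coefficients
\cite{grenier}. The new point is that the fit has only one solution, although
every coefficient is an unknown function of arbitrary bandwidth.

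Let $\B(W)$ be the set of bounded real functions on the line with spectrum in
$[-W,W]$, and let $\B$ be the union over $W$. This is a ring of entire functions
of exponential type, closed under differentiation. Bernstein's inequality
$\sup|\dot q|\le W\sup|q|$ holds in $\B(W)$ \cite{boas}. The transmitter is
\[
\dot\x=f(\x,m(t)),\qquad s=h(\x),\qquad \x\in\mathbb R^n,\quad m\in\B,
\]
where $f$ and $h$ are polynomials. The intruder records only $s$, and proceeds
as follows.
\begin{enumerate}
\item Let $S(t)$ be the vector of monomials of degree at most $d$ in
$s,\dot s,\dots,s^{(\nu)}$. Find the least $\nu$, and then the least $d$, for
which $q(t)\cdot S(t)=0$ on the record for some nonzero vector $q$ with entries
in $\B$.
\item Divide $q$ by one of its entries, chosen so that all entries stay in $\B$.
\item Give $s^{(j)}$ the weight $j+1$. Among the non-constant entries of $q$,
output one whose monomial has the largest weight.
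\end{enumerate}

\head{Theorem 1.} {\it Let the message be any non-constant member of $\B$, and
let the record be any interval of positive length. In each case below the decoder
returns $\alpha+\beta u(t)$, with constants $\alpha$ and $\beta\ne0$.

{\rm(a)} Let $n\ge2$, let $g$ be a homogeneous quadratic vector field, and let
\begin{equation}\label{quad}
\dot\x=g(\x)+(A+m(t)B)\x+v,\qquad s=w\cdot\x .
\end{equation}
For almost every $(g,B,w)$ the following holds. For all $A$, $v$ and $m$, and
almost every initial state, $u=m$.

{\rm(b)} Let $s=x$ in the Lorenz oscillator
\[
\dot x=\sigma(y-x),\qquad \dot y=r(t)x-y-xz,\qquad \dot z=xy-bz,
\]
with $\sigma,b>0$ and $b\notin\{1,\,2\sigma,\,6\sigma-2,\,1-3\sigma\}$. For every
initial state off the $z$-axis, $u=\dot r+br$.

{\rm(c)} Let $s=x$ in the R\"ossler oscillator
\[
\dot x=-y-z,\qquad \dot y=x+ay,\qquad \dot z=b(t)+z(x-c),
\]
with $a,c>0$. For almost every initial state, $u=b$.}

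\medskip
Cases (b) and (c) include the parameter values and two-tone messages of
\cite{mathi}. The remaining ambiguity cannot be removed without a model. Gain and
offset can be absorbed into the transmitter. In (b), replacing $z$ by $z-r$ gives
a polynomial transmitter with the same $x$ that is driven by $\dot r+br$ alone.
An intruder who recognizes the Lorenz form can read $\sigma$ and $b$ from the fit
and obtain $r$ itself.

To prove the theorem, write $s^{(j)}=h_j(\x,t)$. Each $h_j$ is a polynomial in
$\x$ with coefficients in $\B$. Let $\mathcal K$ be the field of quotients of
$\B$, and take the least $\nu\le n$ for which $h_0,\dots,h_\nu$ are algebraically
dependent over $\mathcal K$. Their relations form a prime ideal of height one, so
they are the multiples of one irreducible polynomial $P(Y_0,\dots,Y_\nu)$. We
call $P=0$ the {\it signal equation}. We call a trajectory {\it free} if no
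nonzero polynomial in $\x$ with coefficients in $\B$ vanishes along it.

\head{Lemma 1.} {\it On a free trajectory, step 1 returns $P$ up to a factor in
$\mathcal K$. If the coefficients of $P$ lie in $\B$ and one of them is $1$, then
step 2 returns $P$ up to a constant factor.}

\head{Proof.} Substituting the $h_j$ into $q\cdot S$ gives a polynomial in $\x$
over $\B$. It vanishes on the record, hence along the whole trajectory by
analyticity, so it is zero. Thus $q\cdot S$ is a multiple of $P$, and minimality
gives the first claim. If step 2 divides $P$ by its coefficient $p$, then both
$p$ and $1/p$ lie in $\B$. A zero-free entire function of exponential type is the
exponential of a linear function. Being real and bounded, $p$ is constant.
\hfill$\square$

\medskip
The main work is to show that trajectories are free. The reason is that they have
branch points in complex time, while the coefficients have none. We detect this
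with determinants, in the spirit of the work of Gonchar and Sadullaev on fast
rational approximation \cite{gonchar}.

We shall use the Remez inequality \cite{remez} in the following form. Let
$\Delta\ne0$ be a real polynomial of degree at most $D$ in a fixed number of
variables, and let $\|\Delta\|$ be the largest modulus of its coefficients. In any
fixed ball, uniformly in $\Delta$, $D\ge1$ and $\epsilon>0$,
\begin{equation}\label{remez}
\operatorname{vol}\{|\Delta|\le\epsilon\|\Delta\|\}=O(\epsilon^{1/D}).
\end{equation}

\head{Lemma 2.} {\it Let $n\ge2$. For almost every $g$, and all $A,B,v$ and
$m\in\B$, almost every trajectory of \eqref{quad} is free. Moreover, there is a
quadratic field $g_0$ with the following property. For every polynomial $f$ and
every $m\in\B$, almost every trajectory of $f+\lambda g_0$ is free for almost
every real $\lambda$.}

\head{Proof.} Fix $N$, and let $X_1,\dots,X_M$ be the monomials of degree at most
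$N$ in $\x(t)$. For $K\ge1$, let $T_K$ be the matrix whose $MK$ columns hold the
first $C_0K$ Taylor coefficients at $t=0$ of the functions $t^iX_l$, $0\le i<K$.
The integer $C_0\ge M$ is chosen below. The entries of $T_K$ are at most
$e^{O(K)}$ in modulus.

{\it A relation makes all maximal minors small.} Suppose that $\sum q_lX_l=0$,
where the $q_l$ have exponential type and are not all zero. After dividing by a
power of $t$, renumbering and scaling, we may assume $q_1(0)=1$. The $j$th Taylor
coefficient of $q_l$ is at most $C^{j+1}/j!$ in modulus.

For each $i\le K/2$, replace the column of $t^iX_1$ by that of
$t^i\sum\tilde q_lX_l$, where $\tilde q_l$ is the Taylor polynomial of $q_l$ of
degree $K-i-1$. This is a unitriangular column operation. The new function equals
$t^i\sum(\tilde q_l-q_l)X_l$, so its column has entries at most
$e^{O(K)}/\lceil K/2\rceil!$. Every maximal minor $\Delta$ is therefore at most
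$\exp(-\frac14K^2\log K+O(K^2))$ in modulus, and
\begin{equation}\label{small}
|\Delta|\le\exp(-\tfrac15K^2\log K)\quad\text{for all large }K.
\end{equation}

{\it One solution has a large minor.} Let $g_0$ be the field
\[
\dot x_i=x_i(x_1+x_2-\rho_ix_1),
\]
where $\rho_1=0$ and $1,\rho_2,\dots,\rho_n$ are positive and rationally
independent. It has the solution
\[
x_1=e^{\eta-u_2/\rho_2},\qquad x_i=u_ix_1,\qquad u_i=e^{-\rho_i\eta},\qquad
\dot\eta=x_1 .
\]
The time left until blow-up is
\[
\tau=\int_\eta^\infty\frac{d\eta'}{x_1}=e^{-\eta}E(u_2),\qquad
E(u)=\int_0^1\exp(uy^{\rho_2}/\rho_2)\,dy .
\]
Hence $\tau x_1=\Psi(u_2)$, where $\Psi(u)=e^{-u/\rho_2}E(u)$. The function
$\Psi$ is entire, equals $1$ at $0$, and tends to $0$ as $u\to+\infty$. So it is
not algebraic.

Since $\tau^{\rho_i}=u_iE(u_2)^{\rho_i}$, the vector $(u_2,\dots,u_n)$ is a
biholomorphic function of $(\tau^{\rho_2},\dots,\tau^{\rho_n})$ near $0$. Fix a
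small $\tau>0$ and continue the solution repeatedly around the singularity. By
Kronecker's theorem, the values of $(\tau^{\rho_i})$ are dense in a real torus of
dimension $n-1$. A polynomial that vanishes at all the resulting values of $\x$
thus vanishes on an open piece of the hypersurface $\tau x_1=\Psi(x_2/x_1)$. It
must be zero, because $\Psi$ is not algebraic. So there are $M$ branches on which
the vectors $(X_1,\dots,X_M)$ are linearly independent, over a common closed disc
of the $t$-plane.

Start this solution at a real point $\x^0$ at $t=0$. Let $F=\sum p_lX_l$, where
the $p_l$ are polynomials of degree less than $K$ whose coefficients form a unit
vector. Then $|F|\le e^{O(K)}$ on any fixed compact part of the Riemann surface.
Also, $\max_l|p_l|\ge e^{-O(K)}$ somewhere in the common disc, so
$|F|\ge e^{-O(K)}$ there on one of the $M$ branches. Choose $\rho\le1/2$ so that
the solution is holomorphic for $|t|\le2\rho$. The two-constants theorem gives
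$\max_{|t|\le\rho}|F|\ge e^{-O(K)}$.

The Taylor terms of order at least $C_0K$ contribute at most $e^{O(K)}2^{-C_0K}$
to this maximum, and the implied constants do not depend on $C_0$. For large
$C_0$, the least singular value of $T_K$ is therefore at least $e^{-O(K)}$. By
the Cauchy--Binet formula, some maximal minor $\Delta_K$ has modulus at least
$e^{-O(K^2)}$. We keep this choice of rows for all other systems.

{\it Almost all solutions have large minors.} Let $\Delta_K^0(g,\x(0))$ be this
minor for the system $\dot\x=g(\x)$. It is a polynomial of degree $O(K^2)$, and
$\|\Delta_K^0(\cdot,\x^0)\|\ge e^{-O(K^2)}$. By \eqref{remez}, the set of $g$ in a
ball with
\[
|\Delta_K^0(g,\x^0)|\le\exp(-\tfrac1{10}K^2\log K)
\]
has volume tending to zero. So for almost every $g$ this inequality fails for
infinitely many $K$. Fix such a $g$.

For the system \eqref{quad}, the entry of $T_K$ in row $j$ and the column of
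$t^iX_l$ has degree at most $j-i+\deg X_l$ in $\x(0)$. Its part of that degree is
the corresponding entry for $\dot\x=g(\x)$. This degree is a row term plus a
column term, so $\Delta_K^0(g,\cdot)$ is a homogeneous part of $\Delta_K$. Hence
$\|\Delta_K\|\ge\exp(-\frac1{10}K^2\log K-O(K^2))$ for infinitely many $K$. By
\eqref{remez} again, the initial states that satisfy \eqref{small} form a null
set.

For $f+\lambda g_0$, the same entry has degree at most $j-i$ in $\lambda$, and
the coefficient of $\lambda^{j-i}$ is the entry for $g_0$. So $\Delta_K$, a
polynomial of degree $O(K^2)$ in $(\lambda,\x(0))$, has norm at least
$e^{-O(K^2)}$. Again \eqref{small} holds only on a null set. A union over $N$
completes the proof. \hfill$\square$

\medskip
Thus step 1 finds the signal equation of any polynomial transmitter with $n\ge2$,
of any degree, after almost every perturbation along one fixed direction. For
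\eqref{quad} we can also locate the message in that equation.

\head{Proof of Theorem 1(a).} The polynomial $h_j$ has degree at most $j+1$. Let
$h_j^0$ and $h_j^1$ be its parts of degrees $j+1$ and $j$. By induction, $h_j^0$
depends only on $(g,w)$, and $h_j^1$ is linear in the entries of $A+mB$. Let $R$
be the resultant of $h_0^0,\dots,h_{n-1}^0$, and let $\chi(Y)$ be the resultant
of $h_0-Y_0,\dots,h_n-Y_n$.

Suppose that $R\ne0$. Then $h_0,\dots,h_{n-1}$ define a finite map, so $\nu=n$.
By Poisson's formula \cite{cox}, $\chi$ is a nonzero constant times the
characteristic polynomial of $h_n$ over $\mathcal K(h_0,\dots,h_{n-1})$. Up to
that constant, $\chi=P^e$ with $P$ monic in $Y_n$. The coefficients of $P$ are
polynomials in those of $\chi$, so they lie in $\B$.

Give weight $j+1$ to $Y_j$, and weight $i$ to the coefficients of the part of
degree $j+1-i$ in $h_j$. The resultant is then homogeneous of weight $(n+1)!$, as
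one sees by scaling the homogenizing variable. So the part $\chi_0$ of highest
weight in $Y$ has constant coefficients. The next part has the form
$\chi_1=\chi_A+m\chi_B$, where $\chi_A$ is constant in time and $\chi_B$ depends
polynomially on $(g,B,w)$ alone.

Let $P_0$ and $P_1$ be the corresponding parts of $P$. Then $\chi_0=P_0^e$ and
$\chi_1=eP_0^{e-1}P_1$. Hence $P_0$ has constant coefficients, and those of $P_1$
are affine in $m$. They are not all constant if $\chi_B\ne0$. By Lemmas 1 and 2,
it now suffices to find one example with $R\ne0$ and $\chi_B\ne0$.

Take $\dot x_i=x_i^2+mx_i$ and $s=\sum x_i$, and put $p_j=\sum x_i^j$. Then
$h_j^0=j!\,p_{j+1}$, so $R\ne0$. The $h_j$ are triangular linear combinations of
the $p_j$. So $P_0$ is, up to scaling, Newton's identity $e_{n+1}=0$ for the
elementary symmetric functions, written in terms of $p_1,\dots,p_{n+1}$.

With $\partial=\sum\partial/\partial x_i$, induction gives
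$h_j^1=\frac m2\partial h_j^0$ for $j\ge1$, whereas $h_0^1=0$ and
$\partial h_0^0=n$. Compare the second-highest degree in $P(h)=0$ with the result
of applying $\partial$ to $P_0(h^0)=0$. This gives
\[
P_1(h^0)=\frac{nm}2\,\frac{\partial P_0}{\partial Y_0}(h^0).
\]
The right side is not zero, since $\partial e_{n+1}/\partial p_1=e_n$. As $A=0$
here, $\chi_B\ne0$. \hfill$\square$

\medskip
The Lorenz and R\"ossler oscillators are not generic, and they need a direct
argument. We use the strategy of the irreducibility proofs for Painlev\'e
equations \cite{nishioka}; see \cite{jaoui} for generic autonomous fields. Let $k$
be the algebraic closure of $\mathcal K$ inside the convergent Puiseux series at
$t=0$, and let $D=d/dt$. If a trajectory is not free, the field $k(x,y,z)$ has
transcendence degree $2$, $1$ or $0$ over $k$.

\head{Lemma 3.} {\it Suppose that the system has no unbounded formal Puiseux
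solution at any complex time.

In degree $2$, some non-constant $F\in k[x,y,z]$ satisfies $DF=\Gamma F$ with
$\Gamma\in k[x,y,z]$.

In degree $1$, at every place of $k(x,y,z)$ where $x$, $y$ or $z$ has a pole,
$\ord Dp\ge\ord p$ for all $p$ in this field.

In degree $0$, the solution is entire and of exponential type.}

\head{Proof.} In degree $2$, the relations among $x,y,z$ form a principal ideal
that is stable under $D$.

In degree $1$, expand in a local parameter $\zeta$ at the place. Then $D$ acts by
differentiating the coefficients and adding $(D\zeta)\partial_\zeta$. The claim
follows if $\ord D\zeta\ge1$. Otherwise $D\zeta=\zeta^{1-j}\varphi(t,\zeta)$ with
$j\ge1$ and $\varphi(t,0)\not\equiv0$. Choose a complex time $t_*$ at which the
countably many coefficients of $x,y,z,\varphi$ are holomorphic and the leading
ones are nonzero. The equation $dt/d\zeta=\zeta^{j-1}/\varphi$ has a formal
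solution with $t-t_*$ of order $j$ in $\zeta$. Inverting it and substituting gives
an unbounded Puiseux solution, a contradiction.

In degree $0$, every singularity of the solution is algebraic. The solution is
bounded there, so it is regular by the existence and uniqueness theorem. Hence it
is entire. If $q_jx^j+\dots+q_0=0$ with $q_i\in\B$ and $q_j\ne0$, the usual bound
on roots shows that $q_jx$ has exponential type. So does $x$, since an entire
quotient of functions of exponential type has exponential type \cite{boas}. The
same applies to $y$ and $z$. \hfill$\square$

\medskip
Two elementary facts about Puiseux series will be useful. For constant $\alpha$,
the order of $\dot p+\alpha p$ is $\ord p-1$ if $\ord p<0$, and it exceeds $-1$
otherwise. Also, in both oscillators $(y,z)$ obeys a linear equation with
coefficients depending on $x$, so an unbounded Puiseux solution has $\ord x<0$.

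We take the Lorenz oscillator first. The singularity calculation below is that of
Tabor and Weiss \cite{tabor}, and the use of weights follows \cite{darboux}. We
repeat them because our coefficients depend on time.

\head{Proof of Theorem 1(b).} Put $Q=\ddot x+(\sigma+1)\dot x$. Then
$Q=\sigma x(r-1-z)$, and eliminating $z$ gives
\begin{equation}\label{lor}
x\dot Q-\dot xQ+bxQ+x^3\dot x+\sigma x^4+\sigma(b-\dot r-br)x^2=0 .
\end{equation}
The state is a rational function of $x,\dot x,\ddot x$, so $\nu=3$. The left side
of \eqref{lor} is linear in $\dddot x$ with coefficient $x$, and it is not
divisible by $x$. So it is irreducible and equals $P$. Only the coefficient of
$x^2$ varies. By Lemma 1, it remains to show that the trajectory is free.

{\it Puiseux solutions.} With $I=x^2-2\sigma z$, we have
\[
\dot I+bI=(b-2\sigma)x^2,\qquad Q=\sigma(r-1)x-\tfrac12x^3+\tfrac12xI .
\]
Suppose that $x$ has order $-\mu<0$ in $\tau=t-t_*$. The first equation gives
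$\ord I\ge\min(0,1-2\mu)>-2\mu$. The second then gives $\mu+2=3\mu$, and
$x=\alpha/\tau+\theta$ with $\alpha^2=-4$ and $\ord\theta>-1$. Hence
$I\sim4(b-2\sigma)/\tau$. Up to terms of higher order than $\theta/\tau^2$ or
$1/\tau^2$,
\[
\ddot\theta-6\theta/\tau^2=\alpha(2b-3\sigma+1)/\tau^2 .
\]
Since $j(j-1)\ne6$ for $-1<j\le0$, we get $\theta=-\alpha(2b-3\sigma+1)/6+o(1)$.
The coefficients of $1/\tau$ in the equation for $I$ now give
\[
4b(b-2\sigma)=\tfrac43(b-2\sigma)(2b-3\sigma+1).
\]
This forces $b=2\sigma$ or $b=1-3\sigma$. Both are excluded, so Lemma 3 applies.

{\it Degree $2$.} Give $x,y,z$ the weights $1,2,2$. The parts of $D$ that raise
the weight by $1$ and by $0$ are
\[
D_1=\sigma y\partial_x-xz\partial_y+xy\partial_z,\qquad
D_0=\partial_t-\sigma x\partial_x-y\partial_y-bz\partial_z .
\]
The factor $\Gamma$ has weight at most $1$. After multiplying $F$ by
$F(-x,-y,z)$, we may therefore assume $\Gamma\in k$.

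Both $I$ and $J=y^2+z^2$ are annihilated by $D_1$. Every polynomial is uniquely
$U+yV$ with $U,V\in k[I,J][x]$, and
\[
D_1(U+yV)=\sigma yU_x+\sigma(J-z^2)V_x-xzV,\qquad z=(x^2-I)/(2\sigma).
\]
If $V\ne0$ has degree $j$ in $x$, the terms without $y$ have degree $j+3$.
Consequently $\ker D_1=k[I,J]$, and no nonzero element of $k[I,J]+k[I,J]z$ lies in
the image of $D_1$.

The part of $F$ of highest weight is thus a polynomial $G(I,J)$. The next weight
shows that $D_0G-\Gamma G$ lies in the image of $D_1$. We have
\[
D_0I=-2\sigma I+2\sigma(b-2\sigma)z,\qquad D_0J=-2J-2(b-1)z^2,
\]
and $3\sigma z^2=\sigma J-Iz-D_1(xy)$. The coefficients of $z$ and of $1$ give
\[
3\sigma^2(b-2\sigma)G_I+(b-1)IG_J=0,\qquad
G_t-\Gamma G=2\sigma IG_I+\tfrac23(b+2)JG_J .
\]
By the first equation and homogeneity, $G$ is a multiple of $(J-\gamma I^2)^p$,
where $p\ge1$ and $\gamma=(b-1)/(6\sigma^2(b-2\sigma))\ne0$. In the second,
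compare the coefficients of $J^p$ and $I^{2p}$. This gives
$\frac23(b+2)=4\sigma$, or $b=6\sigma-2$, which is excluded.

{\it Degree $1$.} We have $y=x+\dot x/\sigma$, so $y$ is finite wherever $x$ is.
At a pole of $x$, Lemma 3 gives $\ord y\ge\ord x$. Then $xz=rx-y-\dot y$ shows
that $z$ is finite, and $xy=\dot z+bz$ shows that $y$ vanishes. So $y$ has no
poles and lies in $k$.

If $x$ has a pole, then $y=0$, $z=r$ and $\dot r+br=0$. This is impossible for a
bounded nonzero $r$. Otherwise $x\in k$, and $x\ne0$ gives $z\in k$. This
contradicts degree $1$.

{\it Degree $0$.} Now $Q/x=\sigma(r-1-z)$ is entire, and $x$ has finite order. By
the lemma on the logarithmic derivative \cite{hayman}, $Q/x$ is a polynomial in
$t$. It is bounded for $t\ge0$, because $x^2+y^2+(z-r-\sigma)^2$ decreases
whenever it is large. So $Q/x$ is a real constant, and so is $z-r$.

Thus $x$ solves a linear equation whose characteristic roots are real or have real
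part $-(\sigma+1)/2$. Hence $xy$ is an exponential polynomial with no nonzero
imaginary exponent. It differs from $\dot r+br$ by a constant, so it is bounded on
the whole line and must be constant. Then $r$ is constant, contrary to the
hypothesis. \hfill$\square$

\medskip
A practical decoder has to work with noise. Suppose that the trajectory is
bounded, and that $s$ is received on $[-1,T+1]$ with an error of at most
$\delta<1/2$. Suppose that the coefficient vector $q^*$ of $P$ has one entry equal
to $1$, has all entries in $\B(\Lambda)$, and satisfies $\sup|q^*|\le A_0$.

We estimate derivatives by minimax polynomial fits of degree
$p=\max(\nu,\lceil\log_2(1/\delta)\rceil)$ on windows of fixed small length. The
signal is holomorphic and bounded on discs of fixed radius about the times of the
record. On a small window its Taylor polynomial of degree $p$ is therefore within
$O(\delta)$ of it, and hence within $O(\delta)$ of the fit. By Markov's inequality
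for polynomials, we obtain an estimate $\tilde S$ of $S$ with error
$O(\delta_1)$, where
\[
\delta_1=\delta\log^{2\nu}(1/\delta).
\]
We then minimize $\sup_{[0,T]}|q\cdot\tilde S|$ over all $q$ that satisfy the
three constraints stated for $q^*$. This is a convex problem.

The admissible set is compact under locally uniform convergence. On a free
trajectory, Lemma 1 therefore shows that the minimizer tends to $q^*$ as
$\delta\to0$, for any record and any bandwidth. For the same reason, a choice of
order, degree and unit entry that admits no exact solution has a residual that
stays away from zero, and it can be rejected. For slow messages there is also a
rate. Let $\phi$ be the vector $S$ without the monomial whose coefficient is $1$,
and put $\Phi=\sup_{[0,T]}|\phi|>0$.

\head{Theorem 2.} {\it Let $T\ge L$. Suppose that, for each unit vector $e$, every
subinterval of $[0,T]$ of length $L$ contains a time at which
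$|e\cdot\phi|\ge\gamma\Phi$. If $4\Lambda L\le\gamma$, then for $0\le t\le T$,
\[
|q(t)-q^*(t)|\le C\delta\log^{2\nu}(1/\delta)+6A_0\,3^{-\Lambda\ell/3},\qquad
\ell=\min(t,T-t).
\]
The constant $C$ depends on the transmitter, on $A_0$, $\gamma\Phi$ and the bounds
for the state and the message, but not otherwise on $T$ or $\delta$.}

\head{Proof.} The residual of $q^*$ is $O(\delta_1)$, and so is that of the
minimizer. Hence $(q-q^*)\cdot\phi=O(\delta_1)$ on $[0,T]$, where the common unit
entry is omitted. Fix $t$, and put $N=\lfloor\Lambda\ell/3\rfloor$. The claim is
trivial if $N=0$. Otherwise define
\[
G(t')=\left(\frac{\sin(\Lambda(t'-t)/N)}{\Lambda(t'-t)/N}\right)^{N}
\bigl(q(t')-q^*(t')\bigr).
\]
Its entries lie in $\B(2\Lambda)$ and tend to zero at infinity. So $|G|$ attains
its maximum $G_0$ at some time $t_0$, and we may assume $G_0>0$.

If $t_0$ is outside the record $[0,T]$, then $G_0\le2A_03^{-N}$. Otherwise, apply
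the hypothesis to $e=G(t_0)/G_0$ on a subinterval containing $t_0$. On that
subinterval, Bernstein's inequality gives
$|G(t')-G(t_0)|\le2\Lambda LG_0\le\gamma G_0/2$. At some time $t'$, therefore,
\[
\gamma\Phi G_0/2\le|G(t')\cdot\phi(t')|=O(\delta_1).
\]
Since $G(t)=q(t)-q^*(t)$, the bound follows. \hfill$\square$

\medskip
The bound has no term for averaging or tracking lag. Its hypothesis is the usual
persistent excitation. For the Lorenz oscillator this holds for all slow enough
messages, as long as the carrier keeps moving. To be precise, fix a bound on the
state, a compact range of positive values of $r$, and numbers $\eta>0$ and $L>1$.
Assume that $|\dot x|\ge\eta$ somewhere in every interval of length $L-1$, and
freeze $r$ at such a time.

The arguments for degrees $2$ and $1$ apply also with $k=\mathbb C$ and constant
$r$. So the frozen solution satisfies no polynomial relation over $\mathbb C$.
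Hence \eqref{lor} is the only linear relation among the entries of $S$, and those
of $\phi$ are linearly independent on every interval. Compactness makes this
independence uniform on a short interval. If $r\in\B(W)$, the true $\phi$ differs
from the frozen one there by $O(W)$. So a fixed $\gamma>0$ serves for all small
$W$, and we may take $\Lambda=\gamma/(4L)$.

We turn to the R\"ossler oscillator. Its invariant surfaces for constant
parameters were classified in \cite{rossler}, by a method that we adapt.

\head{Proof of Theorem 1(c).} Put $\xi=x-a-c$ and $Q=\ddot x-a\dot x+x$.
Differentiating $y+z=-\dot x$ gives
\begin{equation}\label{ros}
z\xi=\dot z-az-b=-Q-b .
\end{equation}
Eliminating $z$, we obtain
\[
\xi(\dot Q+\dot b)-(\dot x+a\xi)(Q+b)-Q\xi^2=0 .
\]
The state is again rational in $x,\dot x,\ddot x$. The left side is linear in
$\dddot x$ with coefficient $\xi$, and it is not divisible by $\xi$, so it is $P$.
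The coefficient of $x\dddot x$ is $1$. Only the coefficients of $1$, $x$ and
$\dot x$ involve the message, and that of $\dot x$ is a constant minus $b(t)$. It
remains to prove freeness.

{\it Puiseux solutions.} Let $\ord x=-\mu<0$. The equation $\dot y-ay=x$ gives
$\mu\ne1$ and $\ord y>-\mu$. So $z=-\dot x-y$ has order $-\mu-1$. The equation for
$z$ then gives $\mu+2=2\mu+1$, a contradiction. So Lemma 3 applies.

{\it Degree $2$.} The factor $\Gamma$ has total degree at most $1$. The terms of
highest total degree in $DF=\Gamma F$ show that $\Gamma=\kappa x+\kappa_0$, where
$\kappa\ge0$ is an integer and $\kappa_0\in k$. Now give $x,y,z$ the weights
$1,0,2$. Then $D=D_1+D_0-y\partial_x+b\partial_z$, where
\[
D_1=-z\partial_x+x\partial_y+xz\partial_z,\qquad
D_0=\partial_t+ay\partial_y-cz\partial_z .
\]
The function $H=z+x^2/2$ satisfies $D_1H=0$ and $DH=b-cz-xy$.

Use $x,y,H$ as coordinates, and let $R=\sum R_iy^i$ with $R_i\in k(x,H)$. The
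coefficient of $y^i$ in $D_1R$ is $-z\partial_xR_i+(i+1)xR_{i+1}$. The form
$x\,dx/z$ has residue $-1$ at both zeros $x=\pm\sqrt{2H}$ of $z$, so it is not
exact. It follows that $D_1R=0$ implies $R\in k(H)$.

It also follows that, if $D_1R=Uy^j+{}$lower powers of $y$, then $R$ has degree at
most $j+1$ and $R_{j+1}$ is independent of $x$. In that case $U\,dx/z$ has equal
residues at the two zeros. We call this the residue test. The functions $U=1$ and
$U=1/z$ fail it, since they give opposite nonzero residues.

The part of $F$ of highest weight, divided by $z^\kappa$, is annihilated by $D_1$.
After scaling $F$, that part is $z^\kappa H^p$ with $p\ge0$. Write formally
$F=z^\kappa H^p\exp(R_1+R_2+\cdots)$, where $R_j\in k(x,H)[y]$ has weight $-j$.
The equation for $F$ becomes
\[
\kappa(b/z-c)+p(b-cz-xy)/H+D(R_1+R_2+\cdots)=\kappa_0 .
\]
In weight $0$, the residue test gives $\kappa_0=-\kappa c$, and then
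$R_1=-pcx/H$. Weight $-1$ gives
\[
R_2=\frac{py^2}{2H}+\frac{pc^2z}{H^2}+\frac{\beta}{H},\qquad\beta\in k .
\]
In weight $-2$ we have
\[
\kappa b/z+pb/H+D_0R_2-y\partial_xR_1+D_1R_3=0 .
\]
The terms other than $D_1R_3$ have degree at most $2$ in $y$, and their
coefficient of $y^2$ is $pa/H+pcz/(2H^2)$. The residue test gives $p=0$.

Then $R_1=0$, and $\beta z^\kappa/H$ is a homogeneous part of the polynomial $F$,
so $\beta=0$. Now $D_1R_3=-\kappa b/z$, and the test gives $\kappa=0$. Thus $F$ is
constant, a contradiction.

{\it Degree $1$.} By Lemma 3 and the first equality in \eqref{ros}, $x$ and $z$
have no common pole. At every place, one of the two expressions for $z\xi$ in
\eqref{ros} is therefore finite. So $z\xi\in k$. At a pole of $x$, the function
$z$ vanishes, which gives $z\xi=-b$. At a pole of $z$, the function $\xi$
vanishes, which gives $z\xi=-b-a-c$.

Since $a+c\ne0$ and $y=-z-\dot x$, exactly one of $z$ and $\xi$ has poles. The
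other lies in $k$ and vanishes at a place, so it is zero. Then $b=0$ or $b=-a-c$,
contrary to the hypothesis.

{\it Degree $0$.} The derivative $x^{(j)}(0)$ is a polynomial of degree at most
$j+1$ in the initial state. Its part of weight $j+1$ is $D_1^jx$. The field $D_1$
has a solution with $x=2/(1-t)$ and $z=-x^2/2$, so $D_1^jx$ equals $2\,j!$ at
$(2,0,-2)$. The polynomial therefore has norm at least $j!\,e^{-O(j)}$. If $x$ is
entire of exponential type, then $|x^{(j)}(0)|\le\sqrt{j!}$ for all large $j$. By
\eqref{remez}, this happens only for a null set of initial states.
\hfill$\square$

\medskip
The null set in (c) can be non-empty. If one chooses $y\in\B$ and defines $x$, $z$
and $b$ from the equations, the transmitted signal is itself band-limited. The
arguments for degrees $2$ and $1$ apply also to a constant $b>0$ and
$k=\mathbb C$. So the excitation argument given for the Lorenz oscillator carries
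over to bounded R\"ossler trajectories with slow positive messages.

To conclude, keeping the equations secret does not hide a band-limited message in
almost any quadratic oscillator, or in the Lorenz and R\"ossler schemes above. The
recovery is exact at every amplitude and bandwidth, and it needs no assumption
about the attractor. Exact recovery from a very short record rests on analytic
continuation and may be badly conditioned. We have proved an error rate only under
the hypothesis of Theorem 2, and we report no numerical tests. Delay equations,
such as the Mackey--Glass system mentioned in \cite{mathi}, are not covered.

\end{document}
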